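\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ff}{\mathfrak{f}}
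\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Extremal process without assumptions on the correlations]{Extremes of Gaussian fields in the weakly correlated regime: Extremal process without assumptions on the correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fels and Hartung showed that the extremal process of the 2d scale-inhomogeneous discrete Gaussian free field converges to a cluster Cox process in the weakly correlated regime, where the maximum has the same centring as for independent variables. We prove that, at this centring, the cluster Cox structure needs no assumption on the correlations. For every centred Gaussian field with $N^2$ sites and variances at most $\log N+O(1)$, any two extremal sites have correlation close to $0$ or to $1$, and every subsequential limit of the full extremal process is a cluster Cox process. Under the covariance estimates of the scale-inhomogeneous field, we obtain convergence jointly with the field and identify the random intensity as a subcritical Gaussian multiplicative chaos.
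\end{abstract}

\maketitle

\section{Introduction}

For many Gaussian fields of logarithmic type, the points near the maximum form a Cox process decorated with clusters. The known proofs start from precise information on the covariance at all scales. We show that in the weakly correlated regime the form of the limit does not depend on any such information. We begin with the model for which Fels and Hartung studied this regime. Throughout,
\[
V_N=[0,N)^2\cap\Z^2,\qquad n=\log N,\qquad m_N=2\log N-\tfrac14\log\log N,
\]
$V_N^\delta=[\delta N,(1-\delta)N)^2\cap\Z^2$, $D=(0,1)^2$, and $\|\cdot\|$ is the supremum norm.

\begin{definition}[2d scale-inhomogeneous DGFF]\label{def:dgff}
Let $\phi$ be the discrete Gaussian free field (DGFF) on $V_N$ with zero boundary values. Its covariance $G_{V_N}$ is $\pi/2$ times the Green function of simple random walk. Let $[v]_s$ be the part in $V_N$ of the box of side $N^{1-s}$ centred at $v$, with $[v]_0=V_N$ and $[v]_1=\{v\}$. Let $\phi_v(s)$ be the conditional expectation of $\phi_v$ given the field outside the interior of $[v]_s$. For $\sigma\ge0$, put
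\[
\psi^N_v=\int_0^1\sigma(s)\,\mathrm d\phi_v(s),\qquad \cI(x)=\int_0^x\sigma^2(s)\,\mathrm ds,
\]
where $\sigma$ is normalised by $\cI(1)=1$.
\end{definition}

Suppose that $\cI(x)<x$ on $(0,1)$, that $\sigma$ is differentiable at $0$ and $1$, and that $\sigma(0)<1<\sigma(1)$. The main theorem of \cite{FH2} states that the high local maxima of $\psi^N-m_N$, together with the field around them, then converge to a Poisson point process $PPP(Y(\mathrm dx)\otimes\beta e^{-2h}\mathrm dh\otimes\nu)$ with a random measure $Y$. The centring $m_N$ is that of $N^2$ independent $\mathcal N(0,\log N)$ variables. We keep this centring and the size of the variances, and drop everything else.

\begin{assumption}\label{ass:1}
$\{\psi^N_v\}_{v\in V_N}$ is a centred Gaussian field, and $\Var\psi_v^N\le\log N+C_0$ for a constant $C_0$ and all $N$, $v$.
\end{assumption}

We omit the superscript $N$ and write
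\[
h_v=\psi_v-m_N,\qquad \Gamma_N(a)=\{v\in V_N: h_v\ge -a\}.
\]
Let $q_{vw}$ be the correlation coefficient of $\psi_v$ and $\psi_w$, set to $0$ if one of the variances vanishes. The first result replaces the geometric separation of high points used in \cite{FH2}.

\begin{thm}\label{thm:gap}
Under Assumption~\ref{ass:1}, for all $a>0$ and $\eps\in(0,1/2)$,
\[
\lim_{N\to\infty}\Pp\big(\exists\, v,w\in\Gamma_N(a):\ q_{vw}\in[-1,-\eps]\cup[\eps,1-\eps]\big)=0.
\]
\end{thm}

This allows us to define clusters through the correlations. Call $v$ a \emph{peak} if $\psi_v\ge\psi_w$ whenever $q_{vw}>1/2$, with ties broken by a fixed order on $V_N$. Its \emph{cluster} is
\[
\cD_v=\sum_{w:\,q_{vw}>1/2}\delta_{w/N}\otimes\delta_{\psi_v-\psi_w}.
\]
It belongs to the Polish space $E$ of locally finite point measures on $[0,1]^2\times[0,\infty)$, with the vague topology. The full extremal process and the extremal process are
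\[
\mu_N=\sum_{v\text{ peak}}\delta_{h_v}\otimes\delta_{\cD_v},\qquad \eta_N=\sum_{v\in V_N}\delta_{v/N}\otimes\delta_{h_v}.
\]
Convergence of such processes is tested against bounded continuous functions that vanish for heights below some level. The following is our main result.

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass:1}, the sequence $(\mu_N)$ is tight. For every subsequential limit in law $\mu=\sum_i\delta_{(h_i,\cD_i)}$, there is a random finite measure $\Xi$ on $E$ such that
\[
\mu\overset{d}{=}PPP\big(e^{-2h}\mathrm dh\otimes\Xi(\mathrm d\cD)\big).
\]
Along the same subsequence,
\[
\eta_N\to\sum_i\sum_{(x,\theta)\in\cD_i}\delta_{(x,h_i-\theta)}\quad\text{in law.}
\]
If $\max_vh_v$ is tight along the subsequence, then $\Xi\neq0$ a.s. Otherwise $\Xi=0$ a.s.
\end{thm}

Thus, given $\Xi$, the heights of the peaks are Poisson, and the clusters are i.i.d.\ and independent of the heights. The next consequence involves no subsequence.

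\begin{cor}\label{cor:PD}
Let Assumption~\ref{ass:1} hold, let $\max_v h_v$ be tight, and let $\alpha>2$. Consider the probability measure on $V_N$ proportional to $e^{\alpha\psi_v}$. The masses it gives to the sets $\{w:q_{vw}>1/2\}$, for $v$ a peak, listed in decreasing order, converge in finite-dimensional distributions to the Poisson--Dirichlet law with parameter $2/\alpha$.
\end{cor}

\begin{rem}
The geometry of $V_N$ only serves to label the points. Subsequences cannot be avoided in Theorem~\ref{thm:main}, since different models can be interlaced.

The level cannot be lowered much. Let $\psi_{(i,j)}=g_i+g'_j$, where the $g_i$ and $g_j'$ are independent $\mathcal N(0,n/2)$ variables. The two highest values are $m_N-\frac14\log\log N+O_P(1)$, and their sites have correlation $1/2$. So Theorem~\ref{thm:gap} fails for $a=\frac14\log\log N+O(1)$. We do not determine how fast $a$ may grow below this order.
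\end{rem}

To identify $\Xi$, one needs information on the covariance. We use estimates of the three kinds on which the work of Fels and Hartung rests, see \cite[Section~3]{FH1}.

\begin{assumption}\label{ass:2}
Assumption~\ref{ass:1} holds and, for each $\delta>0$, uniformly in $v,w\in V_N^\delta$:
\begin{enumerate}
\item[(i)] $\Cov(\psi_v,\psi_w)=n\,\cI(1-n^{-1}\log_+\|v-w\|)+O(1)$. Here $\cI$ is Lipschitz and non-decreasing, $\cI(0)=0$, $\cI(1)=1$, and $\cI(x)\le x-c_*\min(x,1-x)$ for some $c_*>0$.
\item[(ii)] $\Cov(\psi_v,\psi_w)=\cK(v/N,w/N)+o(1)$ if $\|v-w\|\ge\delta N$. Here $\cK(x,y)+\sigma_0^2\log|x-y|$ extends continuously to $D\times D$ for some $\sigma_0\in[0,1)$.
\item[(iii)] $\Cov(\psi_v,\psi_{v+u})=n+\ff(v/N)-\fg(u)+o(1)$ for each $u\in\Z^2$. Here $\ff$ is continuous on $D$, and $\fg(0)=0<\fg(u)$ for $u\ne0$.
\end{enumerate}
\end{assumption}

Let $\Phi$ be the centred Gaussian generalised field with covariance $\cK$. It is the limit in law of $\Phi_N=N^{-2}\sum_v\psi_v\delta_{v/N}$. We view both as elements of $\R^{\mathbb N}$ by testing against a countable dense subset of $C_c^\infty(D)$. Let
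\[
Y(\mathrm dx)=e^{2\ff(x)}\,e^{2\Phi(x)-2\E\Phi(x)^2}\,\mathrm dx
\]
be the associated Gaussian multiplicative chaos. Since $2\sigma_0<2$, it exists as the limit in $L^1$ of its mollified versions \cite{Ber,Sha}. Let $\Theta$ be the Gaussian field on $\Z^2$ with mean $2\fg$ and covariance $\fg(u)+\fg(u')-\fg(u-u')$. As in \cite{FH2}, and with $\psi=0$ outside $V_N$, set
\[
\mu_{N,r}=\sum_{v\in V_N}\one_{\{\psi_v=\max_{\|w-v\|\le r}\psi_w\}}\,\delta_{v/N}\otimes\delta_{h_v}\otimes\delta_{\{\psi_v-\psi_{v+u}:\,u\in\Z^2\}}.
\]
This is a measure on $[0,1]^2\times\R\times\bar\R^{\Z^2}$. The choice of norm plays no role.

\begin{thm}\label{thm:ident}
Let Assumption~\ref{ass:2} hold, and let $r_N\to\infty$ with $r_N/N\to0$. Then $\Pp(\Theta\ge0)>0$, and $(\Phi_N,\mu_{N,r_N})$ converges in law to a pair $(\Phi,\mu)$. Given $\Phi$, the process $\mu$ is Poisson with intensity $Y(\mathrm dx)\otimes\beta e^{-2h}\mathrm dh\otimes\nu$, where
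\[
\beta=\frac{\Pp(\Theta\ge0)}{\sqrt{2\pi}},\qquad \nu=\Pp(\Theta\in\cdot\mid\Theta\ge0).
\]
\end{thm}

\begin{cor}\label{cor:dgff}
In Definition~\ref{def:dgff}, let $\sigma$ be of bounded variation and continuous at $0$ and $1$, with $\cI(x)<x$ on $(0,1)$ and $\sigma(0)<1<\sigma(1)$. Then Theorem~\ref{thm:ident} applies with
\[
\cK=\sigma(0)^2G_D,\qquad \ff=\sigma(0)^2\log\rad+\mathrm{const},\qquad \fg=\sigma(1)^2\mathfrak a .
\]
Here $G_D$ is the Green function of $D$, $\rad(x)$ is the conformal radius of $D$ from $x$, and $\mathfrak a$ is the potential kernel.
\end{cor}

So the measure $Y$ of \cite{FH2} is a multiple of the Liouville measure with parameter $2\sigma(0)$. Moreover, $\Theta=\sigma(1)(\phi^{\Z^2\setminus\{0\}}+2\sigma(1)\mathfrak a)$, where $\phi^{\Z^2\setminus\{0\}}$ is the DGFF pinned at the origin. The outer factor $\sigma(1)$ is missing from the formula for $\nu$ in \cite[Theorem~1.4]{FH2}, although it appears in the approximating laws used there.

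\subsection{Related work}
The closest results are those of Fels and Hartung \cite{FH1,FH2}. They follow the work of Biskup and Louidor on the DGFF \cite{BL1,BL2} and that of Bovier and Hartung on variable-speed branching Brownian motion \cite{BH}. The scale-inhomogeneous field was introduced by Arguin and Zindy \cite{AZ} to prove Poisson--Dirichlet statistics for the DGFF.

In classical extreme value theory, Berman \cite{Berman} showed that correlations of order $o(1/\log k)$ at lag $k$ do not affect the maximum of a stationary Gaussian sequence. Mittal and Ylvisaker \cite{MY} found a random shift at the order $1/\log k$; see \cite{LM} for recent work on slower decay. Hsing, H\"usler and Reiss \cite{HHR} found clustering in triangular arrays. All these results impose decay of correlations.

Without such conditions, Chatterjee \cite{Cha}, Chatterjee, Dembo and Ding \cite{CDD}, and Ding, Eldan and Zhai \cite{DEZ} proved that a superconcentrated or extremal Gaussian field has many nearly orthogonal high points. These are existence statements, while Theorem~\ref{thm:gap} constrains every pair of extremal points.

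\subsection{Outline of proof}
The main work is Theorem~\ref{thm:gap}. Suppose that a high point often has a high neighbour with correlation in $[\eps,1-\eps]$. Lowering the point lowers this neighbour by a smaller amount. Hence a point at depth $a$ below $m_N$ has a neighbour at a fraction of that depth. Ehrhard's inequality makes this so likely that the step can be iterated, and we climb from a deep point to the top of the field. An approximate inequality $q_{uw}\ge q_{uv}q_{vw}$ for high points shows that the two ends of the chain are positively correlated. On the other hand, a first moment computation produces deep points that are orthogonal to the whole top. This is a contradiction.

The inequality for $q$ is a conditional relative of Talagrand's positivity principle (see \cite{Pan}), but it needs no perturbation of the field. We prove it by coupling two replicas, in the spirit of \cite{GT}, and decorrelating their disorder, as in \cite{Cha}. The use of Ehrhard's inequality for lower tails is taken from Paouris and Valettas \cite{PV}. To pass from Theorem~\ref{thm:gap} to Theorem~\ref{thm:main}, we use the invariance argument of Biskup and Louidor \cite{BL1} and a simple case of a theorem of Liggett \cite{Lig}. Theorem~\ref{thm:ident} then follows from two conditional moments.

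\emph{Structure of the paper:} Theorems~\ref{thm:gap}, \ref{thm:main} and \ref{thm:ident} are proved in Sections~\ref{sec:gap}, \ref{sec:main} and \ref{sec:ident}. The appendix contains the covariance estimates for Corollary~\ref{cor:dgff}.

\section{Proof of Theorem \ref{thm:gap}}\label{sec:gap}

Below, $N$ is large, and $C,c$ are positive constants that do not depend on $N$.

\subsection{The field seen from a high point}
An exponential change of measure gives
\begin{equation}\label{eq:tail}
\Pp\big(\mathcal N(0,s^2)\ge x\big)\le s^{-1}e^{2s^2-2x},\qquad x\in\R .
\end{equation}
Taking $s^2=n+C_0$, we obtain
\begin{equation}\label{eq:first}
\Pp(h_v\ge-a)\le CN^{-2}e^{2a},\qquad \E|\Gamma_N(a)|\le Ce^{2a},\qquad a\in\R .
\end{equation}
(For $a\ge m_N$ this is trivial.) In particular, $Z=\sum_we^{3h_w}$ is tight. By \eqref{eq:tail}, for fixed $a$, the sites with variance below $n-\sqrt n$ contribute $o(1)$ to $\E|\Gamma_N(a)|$. We delete them in this section and the next. Then $\Var\psi_v=(1+o(1))n$ uniformly in $v$. Put
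\[
\varrho_{vw}=\frac{\Cov(\psi_v,\psi_w)}{\Var\psi_v}=(1+o(1))q_{vw},\qquad \zeta^v_w=h_w-\varrho_{vw}h_v,\qquad Z^v=\sum_we^{3\zeta^v_w}.
\]
The Gaussian vector $\zeta^v$ is independent of $h_v$. Since $\zeta^v_v=0$, we have $Z^v\ge1$. Also $|\zeta^v_w-h_w|\le2|h_v|$.

Let $\pi_v\le CN^{-2}$ be the density of $h_v$ at $0$. Its density at $t$ is $(1+o(1))\pi_ve^{-2t}$, uniformly in $v$ and in bounded $t$. Define the measure $\Q=\sum_v\pi_v\,\delta_v\otimes\Pp$, which has mass at most $C$. For a bounded interval $J$, uniformly in $F\ge0$,
\begin{equation}\label{eq:palm}
\E\sum_v\one_{\{h_v\in J\}}F(v,h_v,\zeta^v)=(1+o(1))\int_Je^{-2t}\,\Q\big[F(v,t,\zeta^v)\big]\,\mathrm dt .
\end{equation}

\subsection{A triangle inequality for high points}

\begin{prop}\label{prop:tri}
For all $a>0$ and $\delta\in(0,1)$,
\[
\lim_{N\to\infty}\Pp\big(\exists\,u,v,w\in\Gamma_N(a):\ q_{uw}<q_{uv}q_{vw}-\delta\big)=0.
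\]
\end{prop}

\begin{proof}
For given $v$, write $\zeta=\zeta^v$ and
\[
R_{uw}=n^{-1}\Cov(\zeta_u,\zeta_w)=(1+o(1))(q_{uw}-q_{uv}q_{vw}).
\]
Then $|R_{uw}|\le2$ and $R_{vw}=0$. By \eqref{eq:palm} and tightness of $Z$, it suffices to show that $\Q(\cA)\to0$ for each $K\ge1$, where
\[
\cA=\big\{Z^v\le K,\ \exists\,u,w:\ \zeta_u\ge-K,\ \zeta_w\ge -K,\ R_{uw}\le-\delta/2\big\}.
\]
We may pass to a subsequence along which the image of $\Q$ under $Z^v$ converges weakly to a finite measure $\lambda$ on $[1,\infty]$. Fix parameters $L\ge K$ and $\kappa,T,A\ge1$.

Let $g,g^1,g^2$ be centred Gaussian vectors with covariance $R$. Let $\zeta^0$ be Gaussian with the mean of $\zeta$ and covariance $(n-T)R$. Take these four vectors independent, and extend $\Q$ accordingly. For $\tau\in[0,T]$ and $i=1,2$, the vector
\[
\zeta^i=\zeta^0+\sqrt{T-\tau}\,g+\sqrt\tau\,g^i
\]
has the law of $\zeta$. At $\tau=0$ we identify $\zeta^1=\zeta^2$ with $\zeta$. Put $Z_i=\sum_we^{3\zeta^i_w}$ for $i=0,1,2$, and
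\[
\Psi_\tau=\log\Big(\frac1{Z_1Z_2}\sum_{u,w}e^{3\zeta^1_u+3\zeta^2_w-\kappa R_{uw}}\Big)\in[-2\kappa,2\kappa].
\]
Let $\cG$ be the probability measure on pairs $(u,w)$ proportional to the summands, and let $\cG_1,\cG_2$ be its marginals. Let $H_\tau$ be the relative entropy of $\cG$ with respect to $\cG_1\otimes\cG_2$.

Given $\zeta^0$, only the covariance between $\zeta^1$ and $\zeta^2$ depends on $\tau$, and it equals $(T-\tau)R$. Gaussian integration by parts gives
\[
\frac{\mathrm d}{\mathrm d\tau}\E[\Psi_\tau\mid\zeta^0]=9\,\E\big[(\cG_1\otimes\cG_2)(R)-\cG(R)\mid\zeta^0\big].
\]
The logarithm of $\cG/(\cG_1\otimes\cG_2)$ is $-\kappa R_{uw}$ plus a function of $u$ plus a function of $w$. Integrating it against $\cG-\cG_1\otimes\cG_2$ shows that $\kappa[(\cG_1\otimes\cG_2)(R)-\cG(R)]$ is the sum of the two relative entropies between these measures. Hence the derivative is at least $9\kappa^{-1}\E[H_\tau\mid\zeta^0]$. Let $\cE=\{Z_0\le A\}$. Since $|\Psi_\tau|\le2\kappa$, there is a $\tau\in[0,T]$ with
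\begin{equation}\label{eq:mono}
\Q[\Psi_0;\cE]\le\Q[\Psi_\tau;\cE],\qquad \Q[H_\tau;\cE]\le C\kappa^2/T .
\end{equation}
Put $\Delta=\Q(\cE,Z_1>L)$, which does not depend on $\tau$.

We first bound $\Psi_\tau$ from above. As $\zeta^i_v=0$ and $R_{vw}=0$,
\[
\cG(v,v)-\cG_1(v)\cG_2(v)=\frac{e^{-\Psi_\tau}(1-e^{-\Psi_\tau})}{Z_1Z_2}.
\]
By Pinsker's inequality, $H_\tau\ge e^{-4\kappa}/(2L^4)$ on the event $\{\Psi_\tau>1,\ Z_1\le L,\ Z_2\le L\}$. With \eqref{eq:mono} and Markov's inequality, this yields
\[
\Q[\Psi_\tau;\cE]\le C+4\kappa\Delta+C\kappa^3e^{4\kappa}L^4/T .
\]
Next, the term $(v,v)$ shows that $\Psi_0\ge-2\log Z_1$. On $\cA$ we even have $\Psi_0\ge\kappa\delta/2-6K-2\log Z_1$. Therefore
\[
\Q[\Psi_0;\cE]\ge\tfrac12\kappa\delta\,\Q(\cA\cap\cE)-C(K+\log L)-2\kappa\Delta .
\]
Finally, Jensen's inequality gives $\E[(Z_1/Z_0)^{\pm1}\mid\zeta^0]\le e^{9T}$. It follows that
\[
\Q(\cA\setminus\cE)\le CKe^{9T}/A,\qquad \Delta\le\Q(L<Z^v\le A^2)+Ce^{9T}/A .
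\]
Combining these bounds with \eqref{eq:mono},
\[
\frac\delta2\limsup_{N\to\infty}\Q(\cA)\le6\lambda([L,\infty))+\frac{C(K+\log L)}\kappa+\frac{C\kappa^2e^{4\kappa}L^4}T+\frac{CKe^{9T}}A .
\]
Let $A$, $T$, $\kappa$ and $L$ tend to infinity in this order. The right-hand side tends to $0$.
\end{proof}

\subsection{A lower tail estimate}

\begin{lemma}\label{lem:ehr}
Let $M$ be the maximum of finitely many jointly Gaussian variables with arbitrary means and positive variances. If $\Pp(|M|\le K)\ge p$ with $p\in(0,1)$, then $\Pp(M\le-x)\le Ce^{-cx^2}$ for $x\ge0$, where $C,c$ depend only on $K$ and $p$.
\end{lemma}

\begin{proof}
Let $\mathsf N$ be the standard normal distribution function. Ehrhard's inequality \cite{Ehr} states that, for the standard Gaussian measure $\gamma$, the function $\mathsf N^{-1}\circ\gamma$ is concave under Minkowski combinations of convex sets. So $H(x)=\mathsf N^{-1}(\Pp(M\le x))$ is concave. There is nothing to prove if $H(-K-1)=-\infty$. Otherwise, $H(-K-1)\le\mathsf N^{-1}(1-p)$ and $H(K)-H(-K-1)\ge p$. Hence $H(-K-1-x)\le\mathsf N^{-1}(1-p)-px/(2K+1)$ for $x\ge0$.
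\end{proof}

\subsection{Exclusion of intermediate correlations}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
If $q_{vw}\le-\eps$, then $\Pp(h_v+h_w\ge-2a)\le N^{-4/(1-\eps)+o(1)}$. A union bound rules out such pairs.

Call $v$ and $w$ \emph{linked} if $q_{vw}\in[\eps,1-\eps]$. Suppose that the theorem is false. As $Z$ is tight, there are then $a_0,K_0,p_0>0$ such that $\Pp(\cE(V_N))\ge p_0$ along a subsequence, where
\[
\cE(U)=\{Z\le K_0,\text{ and }U\cap\Gamma_N(a_0)\text{ contains a linked pair}\}.
\]
We work along this subsequence.

\emph{Step 1: A set in which every site has high neighbours.}
For $v\in U$, let $M^v_U$ be the maximum of $\zeta^v_w$ over the $w\in U$ linked to $v$, with $\max\emptyset=-\infty$. There is a $K=K(a_0,K_0)\ge1$ such that $\cE(U)\setminus\cE(U\setminus\{v\})$ implies $|h_v|\le K$, $M^v_U\ge-K$ and $Z^v\le K$. Thus
\begin{equation}\label{eq:remove}
\Pp(\cE(U))-\Pp(\cE(U\setminus\{v\}))\le C_K\,\pi_v\,\Pp(M^v_U\ge-K,\ Z^v\le K).
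\end{equation}
Write $\pi(U)=\sum_{v\in U}\pi_v$, and fix $c_1>0$ with $c_1\pi(V_N)\le p_0/2$ for all $N$. Choose a deterministic set $U$ that maximises $\Pp(\cE(U))-c_1\pi(U)$. By maximality, the left-hand side of \eqref{eq:remove} is at least $c_1\pi_v$ for each $v\in U$. Also, $p_0/2\le\Pp(\cE(U))\le C_K\pi(U)$. So there is a $p\in(0,1)$, independent of $N$, with
\begin{equation}\label{eq:core}
\pi(U)\ge p,\qquad \Pp(M^v_U\ge-K,\ Z^v\le K)\ge p\quad\text{for all }v\in U.
\end{equation}
Since $Z^v\le K$ implies $M^v_U\le K$, Lemma~\ref{lem:ehr} applies to every $M_U^v$, $v\in U$.

\emph{Step 2: Deep sites are correlated with the top.}
Let $a>b\ge4/\eps$ be integers, and put $\rho=(\eps/2)^a$. Call $v\in U\cap\Gamma_N(a)$ \emph{isolated} if $q_{vw}<\rho$ for all $w\in\Gamma_N(b)$. We claim that
\begin{equation}\label{eq:upper}
\limsup_{N\to\infty}\Pp(\text{there is an isolated site})\le\omega(b),
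\end{equation}
where $\omega(b)$ does not depend on $a$ and tends to $0$ as $b\to\infty$.

Let $\mathcal B$ be the event that some $v\in U$ has $h_v\le-b$ and $M^v_U\le\eps h_v/4$. The variables $M^v_U$ and $h_v$ are independent. So \eqref{eq:first} and Lemma~\ref{lem:ehr} give
\[
\Pp(\mathcal B)\le C\sum_{j\ge b}e^{2j-c\eps^2j^2}=:\omega(b).
\]
For linked sites, $\varrho_{vw}\le1-\eps/2$. Outside $\mathcal B$, every $v\in U$ with $h_v\le-b$ is therefore linked to some $w\in U$ with
\[
h_w=M^v_U+\varrho_{vw}h_v\ge(1-\eps/4)h_v\ge h_v+1 .
\]
Hence each $v_0\in U\cap\Gamma_N(a)$ starts a chain $v_0,\dots,v_k$ of linked sites in $U\cap\Gamma_N(a)$, with $k\le a$ and $v_k\in\Gamma_N(b)$. Apply Proposition~\ref{prop:tri} with $\delta=\rho$. With probability tending to one, all such chains satisfy $q_{v_0v_{j+1}}\ge q_{v_0v_j}q_{v_jv_{j+1}}-\rho$. By induction, $q_{v_0v_j}\ge(\eps/2)^j$ for $j\le k$. So $v_0$ is not isolated, which proves \eqref{eq:upper}.

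\emph{Step 3: Isolated sites exist.}
Let $\Q'$ be the restriction of $\Q$ to $\{v\in U,\ Z^v\le K\}$. By \eqref{eq:core}, its mass is at least $p^2$. For $t\in J=[-a,-a+1]$, consider under $\Q'$ the field $h_w=\zeta^v_w+\varrho_{vw}t$. In this step, $C$ does not depend on $a$, $b$, $t$ or $L$.

We first bound the level set of this field. As $t<0$, we have $|\Gamma_N(a)|\le S+S'$, where
\[
S=\#\{w:\zeta^v_w\ge-a\},\qquad S'=\#\{w:\varrho_{vw}<0,\ h_w\ge-a\}.
\]
If $\varrho_{vw}<0$, then $h_w+m_N$ has negative mean and variance at most $n+C_0$. So $\Q'[S']\le Ce^{2a}$, as in \eqref{eq:first}. For $S$, we use \eqref{eq:palm} with the interval $[0,1]$. Suppose that, in the original field, some $v$ has $h_v\in[0,1]$, $Z^v\le K$ and $S>Le^{2a}$. Then $|\Gamma_N(a+2)|>Le^{2a}$. Moreover $Z\le e^6K$, so there are at most $e^6K$ such sites. By \eqref{eq:first}, $\Q'(S>Le^{2a})\le CK/L$. We can thus fix $L$, independently of $a$ and $b$, such that for large $N$ and all $t\in J$,
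\begin{equation}\label{eq:size}
\Q'\big(|\Gamma_N(a)|>2Le^{2a}\big)\le p^2/4 .
\end{equation}

Now fix $b$ with $\omega(b)<p^2/(4e^2L)$. The measures
\[
\lambda_N(\cdot)=\Q'\big[\#\{w:\zeta^v_w\ge-b,\ q_{vw}\in\cdot\}\big]
\]
on $[-1,1]$ have mass at most $CKe^{3b}$ and do not depend on $a$. Along a further subsequence, they converge weakly to a finite measure $\lambda_\infty$. If $v$ is not isolated, then some $w$ has $q_{vw}\ge\rho$ and
\[
K\ge\zeta^v_w\ge-b+\varrho_{vw}(a-1).
\]
This forces $\zeta^v_w\ge-b$ and $q_{vw}\le\rho':=2(K+b)/(a-1)$. Consequently,
\begin{equation}\label{eq:iso}
\limsup_{N\to\infty}\sup_{t\in J}\Q'(v\text{ is not isolated})\le\lambda_\infty([\rho,\rho'])\le\lambda_\infty((0,\rho']).
\end{equation}
As $a\to\infty$, the sets $(0,\rho']$ decrease to the empty set. Fix $a$ so that the right-hand side of \eqref{eq:iso} is below $p^2/4$.

Let $I$ be the number of isolated sites of the original field. By \eqref{eq:palm}, \eqref{eq:size} and \eqref{eq:iso},
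\[
2Le^{2a}\,\Pp(I>0)\ge\E\big[I;\ |\Gamma_N(a)|\le2Le^{2a}\big]\ge(1+o(1))\,e^{2a-2}\,p^2/2 .
\]
So $\liminf\Pp(I>0)\ge p^2/(4e^2L)>\omega(b)$, which contradicts \eqref{eq:upper}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The cluster of a peak in $\Gamma_N(a)$ has at most $|\Gamma_N(a+j)|$ points in $[0,1]^2\times[0,j]$. So \eqref{eq:first} implies that $(\mu_N)$ is tight. By \eqref{eq:palm} and Fatou's lemma, every subsequential limit $\mu$ satisfies
\begin{equation}\label{eq:int}
\E\,\mu(\mathrm dh\times E)\le Ce^{-2h}\mathrm dh .
\end{equation}

If $q_{uv},q_{vw}>1-\eps$, then $q_{uw}>1-4\eps$. By Theorem~\ref{thm:gap}, with probability tending to one, the relation $q_{vw}>1/2$ is therefore an equivalence relation on $\Gamma_N(a)$. We call its equivalence classes simply \emph{classes}. The peaks in $\Gamma_N(a)$ are the highest points of the classes. Their clusters, up to depth $j$, can be read off from the classes of $\Gamma_N(a+j)$.

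\subsection{Distributional invariance}
For a marked point process $\mu=\sum_i\delta_{(h_i,\omega_i)}$ and independent $\mathcal N(0,\tau)$ variables $W_i$, write
\[
\mu^\tau=\sum_i\delta_{(h_i+W_i-\tau,\,\omega_i)}.
\]

\begin{prop}\label{prop:inv}
Every subsequential limit $\mu$ of $(\mu_N)$ satisfies $\mu^\tau\overset d=\mu$ for all $\tau>0$.
\end{prop}

\begin{proof}
As in \cite{BL1}, write $\psi=\sqrt{1-\tau/n}\,\psi'+\sqrt{\tau/n}\,\psi''$ with independent copies $\psi'$ and $\psi''$. Primes mark objects built from $\psi'$. Given a bounded value of $h_v$, the variable $h'_v$ is Gaussian with bounded mean and variance. By \eqref{eq:first}, for each $a$,
\begin{equation}\label{eq:trunc}
\lim_{b\to\infty}\limsup_{N\to\infty}\Pp\big(\Gamma_N(a)\not\subset\Gamma'_N(b)\big)=0 .
\end{equation}
Since $m_N/n\to2$, we have, uniformly in $v\in\Gamma'_N(b)$,
\[
h_v=h'_v-\tau+\sqrt{\tau/n}\,\psi''_v+o_P(1).
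\]
Condition on $\psi'$. The vector $(\sqrt{\tau/n}\,\psi''_v)_{v\in\Gamma_N'(b)}$ has tight dimension. By Theorem~\ref{thm:gap}, its covariances are $\tau+o_P(1)$ within a class and $o_P(1)$ between classes. Up to errors $o_P(1)$, it can thus be coupled to independent $\mathcal N(0,\tau)$ variables, one for each class.

So each class moves rigidly. This shifts the height of its highest point by $W_i-\tau$ and leaves its cluster unchanged. Let $N\to\infty$ and then $b\to\infty$. The truncation at depth $b$ is negligible for $\mu_N$ by \eqref{eq:trunc}, and for $\mu^\tau$ by \eqref{eq:int}. As $a$ is arbitrary, the claim follows.
\end{proof}

\subsection{Poisson limit law}
The next lemma is a version of Liggett's theorem \cite{Lig}; compare \cite[Theorem~3.2]{BL1}. The auxiliary variable $\Phi$ is needed only in Section~\ref{sec:ident}.

\begin{lemma}\label{lem:poisson}
Let $E$ be any Polish space, and let $\mu$ be a point process on $\R\times E$ satisfying \eqref{eq:int}. Let $\Phi$ be a random element of $\R^{\mathbb N}$. Suppose that $(\Phi,\mu^\tau)\overset d=(\Phi,\mu)$ for all $\tau>0$. Then, on an extension of the probability space, there is a random finite measure $\Xi$ on $E$ such that, given $(\Phi,\Xi)$, the process $\mu$ is Poisson with intensity $e^{-2h}\mathrm dh\otimes\Xi$.
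\end{lemma}

\begin{proof}
Embed $E$ as a Borel subset of a compact metric space $\bar E$. Let $f\ge0$ be continuous with compact support in $\R\times\bar E$, and let $g=1-e^{-f}$. With $p_\tau$ the density of $\mathcal N(0,\tau)$, put
\[
g_\tau(h,\omega)=\int g(y,\omega)\,p_\tau(y-h+\tau)\,\mathrm dy,\qquad \Xi_\tau=\sum_ip_\tau(\tau-h_i)\,\delta_{\omega_i}.
\]
We have $e^{-2h}p_\tau(y-h+\tau)=e^{-2y}p_\tau(y-h-\tau)$. Together with \eqref{eq:int}, this gives $\E\,\Xi_\tau(\bar E)\le C$ and, as $\tau\to\infty$,
\[
\E\Big|\langle\mu,g_\tau\rangle-\int g\,e^{-2y}\,\mathrm dy\,\mathrm d\Xi_\tau\Big|\le C\int\sup_\omega g(y,\omega)\,e^{-2y}\,\|p_\tau(y+\cdot)-p_\tau\|_{L^1}\,\mathrm dy\to0 .
\]
Also $\sup g_\tau\to0$. Let $(\Phi,\Xi)$ be a subsequential limit in law of $(\Phi,\Xi_\tau)$. For bounded continuous $F$, the invariance yields
\[
\E\big[F(\Phi)e^{-\langle\mu,f\rangle}\big]=\E\Big[F(\Phi)\prod_i\big(1-g_\tau(h_i,\omega_i)\big)\Big]\to\E\Big[F(\Phi)\exp\Big(-\int g\,e^{-2y}\,\mathrm dy\,\mathrm d\Xi\Big)\Big].
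\]
This identifies the law of $(\Phi,\mu)$. Since $\mu$ does not charge $\R\times(\bar E\setminus E)$, the measure $\Xi$ is carried by $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The form of $\mu$ follows from Proposition~\ref{prop:inv} and Lemma~\ref{lem:poisson}. With probability tending to one, each site of $\Gamma_N(a)$ lies in the cluster of exactly one peak. This gives the convergence of $\eta_N$.

The global maximum is attained at a peak. If $\Xi=0$ a.s., then $\max_vh_v\to-\infty$ in probability. Otherwise, $\Pp(|\max_vh_v|\le K)$ is bounded below for some $K$. By Lemma~\ref{lem:ehr} and \eqref{eq:first}, $\max_vh_v$ is then tight. So $\mu\ne0$ a.s., and hence $\Xi\ne0$ a.s.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:PD}]
By \eqref{eq:first}, $\E\sum_{v\notin\Gamma_N(a)}e^{\alpha h_v}\le Ce^{-(\alpha-2)a}$. So, along a subsequence as in Theorem~\ref{thm:main}, the unnormalised masses converge, jointly with the total mass, to the numbers $e^{\alpha h_i}w(\cD_i)$ and their finite sum. Here $w(\cD)=\int e^{-\alpha\theta}\cD(\mathrm dx,\mathrm d\theta)\ge1$. Given $\Xi$, these numbers form a Poisson process with intensity
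\[
\Big(\alpha^{-1}\int w^{2/\alpha}\,\mathrm d\Xi\Big)\,x^{-1-2/\alpha}\,\mathrm dx .
\]
The prefactor is positive since $\Xi\neq0$, and finite since the sum is finite. Normalising gives the Poisson--Dirichlet law with parameter $2/\alpha$, whatever the subsequence.
\end{proof}

\section{Proof of Theorem \ref{thm:ident}}\label{sec:ident}

\subsection{Separation of high points}

\begin{lemma}\label{lem:sep}
Under Assumption~\ref{ass:2}, for all $a,\delta>0$,
\[
\lim_{r\to\infty}\limsup_{N\to\infty}\max_{v\in V_N^\delta}\Pp\big(\exists\,w:\ r\le\|w-v\|\le N/r,\ \zeta^v_w\ge-a\big)=0 .
\]
\end{lemma}

\begin{proof}
Let $r$ be large, and let $k$ be an integer with $\log r-1\le k\le n-\log r$. Put $\ell=\min(k,n-k)$ and $d=n-n\cI(1-k/n)$. By (i),
\[
k+c_*\ell\le d\le n,\qquad d(n-d)/n\le C\ell .
\]
Let $\xi_u=\zeta^v_u-\E\zeta^v_u$. Let $\bar\psi$ and $\bar\xi$ be the averages of $\psi$ and $\xi$ over $\{u:\|u-v\|\le e^k\}$. For $\|u'-v\|\le e^{k+1}$, the average of $|\log_+\|u-u'\|-k|$ over this box is bounded. So (i) gives $\Cov(\bar\psi,\psi_{u'})=n-d+O(1)$. For $e^k\le\|w-v\|<e^{k+1}$, we deduce that
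\[
\Var\bar\xi\le C\ell,\qquad \Var(\xi_w-\bar\xi)=d+O(1),\qquad \E\zeta^v_w=-2d+\frac{d}{4n}\log n+O(1).
\]
Therefore $\Pp(\bar\xi>c_*\ell/2)\le e^{-c\ell}$. By \eqref{eq:tail},
\[
\Pp\big(\zeta^v_w\ge-a,\ \bar\xi\le c_*\ell/2\big)\le Cd^{-1/2}n^{d/(2n)}e^{-2d+c_*\ell}\le Ce^{-2k-c_*\ell},
\]
because $n^{d/n}\le d$ for $e\le d\le n$. There are at most $Ce^{2k}$ such sites $w$. The resulting bound $Ce^{-c\ell}$ has a sum over $k$ that vanishes as $r\to\infty$.
\end{proof}

By \eqref{eq:first}, $\E|\Gamma_N(a)\setminus V_N^\delta|\le C\delta e^{2a}$. Lemma~\ref{lem:sep} and \eqref{eq:palm} thus give
\begin{equation}\label{eq:sep}
\lim_{r\to\infty}\limsup_{N\to\infty}\E\,\#\big\{v\in\Gamma_N(a):\ \exists\,w\in\Gamma_N(a),\ r\le\|w-v\|\le N/r\big\}=0 .
\end{equation}
Let $(\Phi,\mu)$ be a subsequential limit of the tight sequence $(\Phi_N,\mu_{N,r_N})$. The atoms of $\mu$ have their positions in $D$, and by \eqref{eq:sep} these positions are distinct.

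\subsection{Conditional moments}
Put
\[
\Lambda=Y(\mathrm dx)\otimes e^{-2h}\mathrm dh\otimes(2\pi)^{-1/2}\,\Pp(\Theta\in\mathrm d\theta,\ \Theta\ge0).
\]

\begin{lemma}\label{lem:mom}
We have $\E[\mu\mid\Phi]=\Lambda$. On pairs with distinct positions, $\E[\mu\otimes\mu\mid\Phi]\le\Lambda\otimes\Lambda$.
\end{lemma}

\begin{proof}
Let $F\ge0$ be a bounded continuous function of finitely many coordinates, and let $k\in\{1,2\}$. The Cameron--Martin formula gives, for distinct $x_i$,
\begin{equation}\label{eq:CM}
\E\Big[F(\Phi)\prod_{i\le k}Y(\mathrm dx_i)\Big]=e^{2\sum_i\ff(x_i)+4\sum_{i<j}\cK(x_i,x_j)}\,\E F\Big(\Phi+2\sum_i\cK(x_i,\cdot)\Big)\prod_{i\le k}\mathrm dx_i .
\end{equation}
For $k=1$, this follows from the $L^1$ convergence of the mollified measures; see also \cite{Sha}. For $k=2$, apply the case $k=1$ twice, using that adding $2\cK(x,\cdot)$ to $\Phi$ multiplies $Y$ by $e^{4\cK(x,\cdot)}$ away from $x$.

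Now let $v_i/N\to x_i\in D$, with distinct $x_i$. By (ii) and (iii), the density of $(h_{v_i})_{i\le k}$ at a bounded point $(t_i)$ is
\[
(1+o(1))\,(2\pi)^{-k/2}N^{-2k}\exp\Big(2\sum_i\ff(x_i)+4\sum_{i<j}\cK(x_i,x_j)-2\sum_it_i\Big).
\]
The coordinates of $\Phi_N$ and the increments $\psi_{v_i}-\psi_{v_i+u}$ have bounded covariances with the $\psi_{v_j}$. Conditioning on $h_{v_j}=t_j$ for $j\le k$ therefore changes their covariances by $o(1)$. It adds to each mean twice the covariance with $\sum_j\psi_{v_j}$, up to $o(1)$. By Assumption~\ref{ass:2}, their conditional law converges to that of $\Phi+2\sum_i\cK(x_i,\cdot)$ and $k$ copies of $\Theta$, all independent.

Let $g\ge0$ be continuous with compact support in $(D\times\R\times\bar\R^{\Z^2})^k$. If $k=2$, assume that $g$ vanishes near $\{x_1=x_2\}$. Summing over the sites and comparing with \eqref{eq:CM},
\[
\lim_{r\to\infty}\lim_{N\to\infty}\E\big[F(\Phi_N)\langle\mu_{N,r}^{\otimes k},g\rangle\big]=\E\big[F(\Phi)\langle\Lambda^{\otimes k},g\rangle\big].
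\]
For large $N$, we have $\mu_{N,N/r}\le\mu_{N,r_N}\le\mu_{N,r}$. The second inequality and Fatou's lemma give the upper bounds for $k=1,2$. For $k=1$, \eqref{eq:sep} shows that $\E\langle\mu_{N,r}-\mu_{N,N/r},g\rangle\to0$ as $N\to\infty$ and then $r\to\infty$. Moreover $\langle\mu_{N,N/r},g\rangle\le Cr^2$ a.s. So no mass is lost in the limit, and equality holds.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:ident}]
By \eqref{eq:sep}, (ii) and (iii), the atoms of $\mu_{N,r_N}$ above a fixed height sit at the peaks, with probability tending to one. Consider the decomposition in the proof of Proposition~\ref{prop:inv}. There $\Phi_N-\Phi'_N\to0$ in probability, and the increments of $\psi$ and $\psi'$ around a high site differ by $o_P(1)$. By Lemma~\ref{lem:mom}, the marks of $\mu$ satisfy $\theta_u>0$ for all $u\ne0$. Hence the highest point of each class stays at the same site, with probability tending to one. That proof thus gives $(\Phi,\mu^\tau)\overset d=(\Phi,\mu)$, with marks $(x,\theta)$.

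By Lemma~\ref{lem:poisson}, $\mu$ is Poisson with a random intensity $\hat\Xi=e^{-2h}\mathrm dh\otimes\Xi$, conditionally on $(\Phi,\Xi)$. The atoms of $\mu$ have distinct positions, so $\hat\Xi\otimes\hat\Xi$ does not charge $\{x_1=x_2\}$. For continuous $g\ge0$ with compact support, Lemma~\ref{lem:mom} now reads
\[
\E\big[\langle\hat\Xi,g\rangle\mid\Phi\big]=\langle\Lambda,g\rangle<\infty,\qquad \E\big[\langle\hat\Xi,g\rangle^2\mid\Phi\big]\le\langle\Lambda,g\rangle^2 .
\]
The conditional variance vanishes, so $\hat\Xi=\Lambda$ a.s. This determines the limit.

It remains to see that $\Pp(\Theta\ge0)>0$. By (iii), $\liminf_N\E|\Gamma_N(0)|>0$. Consider the sites of $\Gamma_N(0)$ with no other such site at a distance in $[r,N/r]$. There are at most $Cr^4$ of them. For fixed large $r$, their expected number is bounded below, by \eqref{eq:sep}. Hence $\liminf_N\Pp(\Gamma_N(0)\neq\emptyset)>0$, and so $\Lambda$ is not a.s.\ zero.
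\end{proof}

\section{Appendix}

\subsection{Covariance estimates}
We use the following standard facts, see \cite{LL,Bis}. One has $0\le G_{V_N}(v,w)\le n-\log_+\|v-w\|+C$, with a matching lower bound on $V_N^\delta$. In a rectangle $B$, $G_B(v,v)=\log_+\operatorname{dist}(v,\partial B)+O(1)$. Seen from a point well inside a rectangle of side of order $\ell$, harmonic measure gives mass $O(1/\ell)$ to each site. Finally, if $v/N\to x\in D$ and $w/N\to y\in D\setminus\{x\}$, then
\[
G_{V_N}(v,w)\to G_D(x,y),\qquad G_{V_N}(v,v+u)-n\to\log\rad(x)+c_0-\mathfrak a(u).
\]

\begin{proof}[Proof of Corollary~\ref{cor:dgff}]
Integration by parts gives $\psi_v=\int_{(0,1]}\phi_v(s)\,\varsigma(\mathrm ds)$, where $\varsigma=\sigma(1)\delta_1-\mathrm d\sigma$. This finite signed measure has total mass $\sigma(0)$ and an atom $\sigma(1)$ at $1$. Since $\varsigma((x,1])=\sigma(x)$ for almost every $x$,
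\begin{equation}\label{eq:min}
\iint\min(s,t,x)\,\varsigma(\mathrm ds)\,\varsigma(\mathrm dt)=\cI(x).
\end{equation}

The process $s\mapsto\phi_v(s)$ is a martingale. Define $s_v$ by $N^{1-s_v}=1\vee\operatorname{dist}(v,\partial V_N)$. Then
\[
\Var\phi_v(s)=G_{V_N}(v,v)-G_{[v]_s}(v,v)=n(s-s_v)_++O(1).
\]
So $\Var\psi_v=n(1-\cI(s_v))+O(1)$, and Assumption~\ref{ass:1} holds.

The variable $\phi_v(s)$ is the average of $\phi$ under harmonic measure on $\partial[v]_s$. Averaging the bounds on $G_{V_N}$ gives, uniformly in $v,w\in V_N^\delta$ and in $s,t$,
\begin{equation}\label{eq:cov}
\Cov(\phi_v(s),\phi_w(t))=n\min\big(s,t,1-n^{-1}\log_+\|v-w\|\big)+O(1).
\end{equation}
With \eqref{eq:min}, this yields (i). The required bound on $\cI$ follows from $\cI(x)<x$ and $\sigma(0)<1<\sigma(1)$. The estimate \eqref{eq:cov} also justifies dominated convergence in the rest of the proof.

Let $v/N\to x$ and $w/N\to y\ne x$, and fix $s,t>0$. For large $N$, the boxes $[v]_s$ and $[w]_t$ are disjoint. By harmonicity, the covariance in \eqref{eq:cov} then equals $G_{V_N}(v,w)$. This gives (ii) with $\cK=\sigma(0)^2G_D$.

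For fixed $s\in(0,1)$, we have $G_{[v]_s}(v,v)=(1-s)n+c_1+o(1)$ with an absolute constant $c_1$. Hence
\[
\Var\psi_v-n\to\ff(x):=\sigma(0)^2\big(\log\rad(x)+c_0-c_1\big)+\sigma(1)^2c_1 .
\]
For the same $s$ and fixed $u$, $\Var(\phi_v(s)-\phi_{v+u}(s))\to0$. Indeed, this variance is a harmonic average of the covariances of $\phi_z-\phi_{z+u}$ and $\phi_{z'}-\phi_{z'+u}$. These are bounded and vanish as $\|z-z'\|\to\infty$, and the largest weight in the average tends to $0$. So only the atom of $\varsigma$ at $1$ contributes to the increments, and $\Var(\psi_v-\psi_{v+u})\to2\sigma(1)^2\mathfrak a(u)$. This proves (iii).
\end{proof}

\end{document}
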